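\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\proj}{proj}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\q}{\mathbf{Q}}
\newcommand{\x}{\mathbf{X}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bu}{\mathbf{U}}

\title{A short proof of the silting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the silting theorem of Buan and Zhou. The theorem compares modules over a finite dimensional algebra $A$ with modules over the endomorphism algebra $B$ of a 2-term silting complex, by means of a second silting complex $\q$ over $B$. We obtain the silting property of $\q$ and both equivalences from two short exact sequences, each the result of applying a $\Hom$-functor to one triangle. We obtain the epimorphism $A\to\End(\q)$ by writing both algebras as quotients of one algebra of chain maps. The proof uses no $t$-structures, differential graded algebras, duality or counting of indecomposable summands.
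\end{abstract}

\maketitle

\section*{Introduction}

The tilting theorem of Brenner and Butler \cite{bb}, developed further in \cite{hr,bo}, is a basic tool for comparing two module categories. A tilting module over a finite dimensional algebra $A$ determines one torsion pair over $A$ and another over its endomorphism algebra. The torsion class on each side is then equivalent to the torsion-free class on the other.

Silting complexes, introduced by Keller and Vossieck \cite{kv}, allow a wider setting. Hoshino, Kato and Miyachi \cite{hkm} showed that a 2-term silting complex $\p$ also gives torsion pairs and equivalences of this kind. Buan and Zhou \cite{bz} completed the picture with their \emph{silting theorem}. The torsion pair over $B=\End(\p)$ comes from a 2-term silting complex $\q$, which also provides the inverse equivalences. Moreover, $\End(\q)$ is a quotient of $A$, and the quotient map is bijective precisely when $\p$ is tilting.

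We recall what the existing proofs require. The one in \cite{bz} starts from the $t$-structure defined by $\p$ and the equivalence of its heart with $\modu B$ \cite{hkm,ky}. To see that $\q$ is silting, it counts indecomposable summands with the help of the Nakayama functor and then invokes a theorem of \cite{air}. Xie, Yang and Zhang \cite{xyz} gave a second proof. It passes through the truncated dg endomorphism algebra of $\p$, and rests on Keller's Morita theory \cite{ke}, on tilting of $t$-structures, and on results of Br\"ustle and Yang \cite[Appendix A]{by}. Dg methods also apply in situations that we do not consider, such as arbitrary rings \cite{bm,xyz} and the extended module categories of Liu and Zhou \cite{lz}.

In this paper we show that the theorem itself needs none of this. There are two triangles
\[
P^{-1}\to P^0\to\p\to P^{-1}[1]
\qquad\text{and}\qquad
A\to\p'\to\p''\to A[1].
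\]
The first builds $\p$ from projective modules, and the second builds $A$ from summands of sums of copies of $\p$. Applying $\Hom(-,\x)$ to them, for an arbitrary complex $\x$, gives two short exact sequences (Lemmas~\ref{lem:first} and~\ref{lem:second}). The main point is that these sequences already show that $\q$ is silting, so that they can be applied again with $\q$ in the role of $\p$. The equivalences then follow formally, and no heart has to be constructed. The assertions on $\End(\q)$ take one short calculation with a mapping cone.

Several ingredients are known, and we prove them again so that nothing is hidden in a citation. Section~\ref{sec:torsion} is essentially due to \cite{hkm} and \cite{w}, and it uses Bongartz's completion argument \cite{bo} in the form given for complexes in \cite{a,w}. The formula for the epimorphism and the description of its kernel are from \cite{bz}. The idea of working with morphisms of exact sequences instead of morphisms of triangles appears in Yang's construction of a presentation functor \cite[Section 3]{y}; see also \cite{fgppp}. That construction is the closest precedent for Section~\ref{sec:end}, which is an economical version of a special case of it.

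The paper has four sections. In Section~\ref{sec:main} we fix notation and state the theorem. Section~\ref{sec:torsion} contains the first exact sequence and a criterion for being silting. In Section~\ref{sec:end} we determine $\End(\q)$, and in Section~\ref{sec:silting} we derive the second exact sequence and finish the proof.

\section{Background and main result}\label{sec:main}

Throughout, $A$ is a finite dimensional algebra over a field. We write $\modu A$ for the category of finitely generated right modules and $\proj A$ for its projective objects. The homotopy category $K^b(\proj A)$ and the category $\modu A$ are viewed as full subcategories of the bounded derived category $D^b(A)$. Without a subscript, $\Hom$ and $\End$ refer to the derived category of the algebra at hand. Morphisms out of an object of $K^b(\proj A)$ are just homotopy classes of chain maps. Maps are composed from right to left, so that $\End(A)=A$, and $\Hom(A,\x)=H^0(\x)$ as right $A$-modules. The summands of finite direct sums of copies of $\x$ form the subcategory $\add\x$.

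Two subcategories $\T,\F$ of $\modu A$, closed under isomorphisms, form a \emph{torsion pair} if $\Hom_A(\T,\F)=0$ and every module $M$ has a submodule $tM$ in $\T$ with $M/tM$ in $\F$.

A \emph{2-term complex} is a complex $\p=(P^{-1}\xrightarrow{p}P^0)$ in $K^b(\proj A)$ concentrated in degrees $-1$ and $0$. It is \emph{presilting} if $\Hom(\p,\p[1])=0$. It is \emph{silting} if it is presilting and generates $K^b(\proj A)$ as a thick subcategory, and \emph{tilting} if it is silting and $\Hom(\p,\p[-1])=0$. For any 2-term complex we put
\begin{align*}
\T(\p)&=\{M\in\modu A\mid\Hom(\p,M[1])=0\},\\
\F(\p)&=\{M\in\modu A\mid\Hom(\p,M)=0\}.
\end{align*}

The following is \cite[Theorem 1.1]{bz}.

\begin{theorem}\label{thm:main}
Suppose that $\p$ is a 2-term silting complex over $A$, and put $B=\End(\p)$.
\begin{itemize}
\item[(a)] The subcategories $\T(\p)$ and $\F(\p)$ form a torsion pair in $\modu A$.
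\item[(b)] For some $\p',\p''\in\add\p$, the category $K^b(\proj A)$ contains a triangle
\begin{equation}\tag{$\Delta$}\label{eq:delta}
A\xrightarrow{e}\p'\xrightarrow{f}\p''\xrightarrow{g}A[1].
\end{equation}
\end{itemize}
Fix any such triangle, and let $\q$ be the 2-term complex over $B$ with differential $\Hom(\p,f)\colon\Hom(\p,\p')\to\Hom(\p,\p'')$.
\begin{itemize}
\item[(c)] The complex $\q$ is silting in $K^b(\proj B)$.
\item[(d)] There is a surjective algebra homomorphism $\Phi\colon A\to\End(\q)$.
\item[(e)] The map $\Phi$ is bijective if and only if $\p$ is tilting.
\end{itemize}
Write $\Phi_*\colon\modu\End(\q)\to\modu A$ for restriction of scalars along $\Phi$.
\begin{itemize}
\item[(f)] The functors $\Hom(\p,-)$ and $\Phi_*\Hom(\q,-[1])$ restrict to mutually inverse equivalences between $\T(\p)$ and $\F(\q)$.
\item[(g)] The functors $\Hom(\p,-[1])$ and $\Phi_*\Hom(\q,-)$ restrict to mutually inverse equivalences between $\F(\p)$ and $\T(\q)$.
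\end{itemize}
\end{theorem}

Besides the long exact sequences of a triangle, we need only two elementary facts. First, for $\p_0\in\add\p$ and $\x\in D^b(A)$, the natural map
\begin{equation}\label{eq:yoneda}
\Hom(\p_0,\x)\longrightarrow\Hom_B\bigl(\Hom(\p,\p_0),\Hom(\p,\x)\bigr)
\end{equation}
is bijective. This is clear for $\p_0=\p$, and both sides are additive in $\p_0$. Second, every $\x$ has a \emph{right $\add\p$-approximation}, that is, a morphism $\p_0\to\x$ with $\p_0\in\add\p$ through which all morphisms $\p\to\x$ factor. One may take the morphism $\p^n\to\x$ given by a basis of $\Hom(\p,\x)$.

\section{2-term complexes and torsion pairs}\label{sec:torsion}

In this section we prove parts (a) and (b). Let $\p=(P^{-1}\xrightarrow{p}P^0)$ be any 2-term complex. For a module $M$ we have
\begin{equation}\label{eq:kercoker}
\begin{aligned}
\Hom(\p,M)&=\ker\Hom_A(p,M)=\Hom_A(H^0(\p),M),\\
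\Hom(\p,M[1])&=\coker\Hom_A(p,M),
\end{aligned}
\end{equation}
and $\Hom(\p,M[i])=0$ for $i\neq0,1$. Hence $\F(\p)$ is closed under submodules, and $\T(\p)$ is closed under factor modules.

The first of our two exact sequences is \cite[Lemma 2.5]{hkm}.

\begin{lemma}\label{lem:first}
For $\x\in D^b(A)$ there is an exact sequence of $\End(\p)$-modules
\[
0\to\Hom(\p,H^{-1}(\x)[1])\to\Hom(\p,\x)\to\Hom(\p,H^0(\x))\to0.
\]
In particular, $\p$ is presilting if and only if $H^0(\p)\in\T(\p)$.
\end{lemma}

\begin{proof}
Applying $\Hom(-,\x)$ to the triangle $P^{-1}\to P^0\to\p\to P^{-1}[1]$ gives
\[
0\to\coker\Hom_A(p,H^{-1}(\x))\to\Hom(\p,\x)\to\ker\Hom_A(p,H^0(\x))\to0,
\]
and \eqref{eq:kercoker} identifies the end terms. The maps are $\End(\p)$-linear, since a chain endomorphism of $\p$ is part of an endomorphism of the triangle. For the last assertion take $\x=\p[1]$.
\end{proof}

We will use the next criterion twice: for $\p$ it gives (b), and for $\q$ it gives (c).

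\begin{proposition}\label{prop:criterion}
For a 2-term presilting complex $\p$, these conditions are equivalent:
\begin{itemize}
\item[(1)] $\p$ is silting;
\item[(2)] $\T(\p)\cap\F(\p)=0$;
\item[(3)] there is a triangle \eqref{eq:delta} with $\p',\p''\in\add\p$.
\end{itemize}
\end{proposition}

\begin{proof}
Clearly (3) implies (1). Assume (1), and let $M\in\T(\p)\cap\F(\p)$. The objects $\x$ with $\Hom(\x,M[i])=0$ for all $i$ form a thick subcategory. It contains $\p$, and hence $A$. So $M=0$, and (2) holds.

Assume (2). Take right $\add\p$-approximations $\p''\to A[1]$ and then $\p_0\to\bu$, with triangles
\[
A\to\bu\to\p''\to A[1]
\qquad\text{and}\qquad
\p_0\to\bu\to\bc\to\p_0[1].
\]
Since $\Hom(\p,\p[1])=0$, the functor $\Hom(\p,-)$ vanishes on the cone of any such approximation. Thus $\Hom(\p,\bu[1])=0=\Hom(\p,\bc)$. As $\Hom(\p,\p_0[2])=0$, the second triangle also gives $\Hom(\p,\bc[1])=0$. By Lemma~\ref{lem:first}, applied to $\bc$ and $\bc[1]$, the module $H^0(\bc)$ lies in both $\F(\p)$ and $\T(\p)$, so it is zero.

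Now $\Hom(A,\bc)=0=\Hom(\p'',\bc)$, and the first triangle gives $\Hom(\bu,\bc)=0$. Therefore $\p_0\to\bu$ is a split epimorphism, and (3) holds with $\p'=\bu$.
\end{proof}

\begin{corollary}\label{cor:torsion}
If $\p$ is silting, then $(\T(\p),\F(\p))$ is a torsion pair. For every module $M$ there are isomorphisms of $\End(\p)$-modules
\[
\Hom(\p,tM)\cong\Hom(\p,M)
\quad\text{and}\quad
\Hom(\p,M[1])\cong\Hom(\p,(M/tM)[1]).
\]
\end{corollary}

\begin{proof}
The image of a map from a module in $\T(\p)$ to a module in $\F(\p)$ lies in both classes, so it is zero. Let $tM$ be the sum of the images of all maps $H^0(\p)\to M$. Then $tM\in\T(\p)$, because $H^0(\p)\in\T(\p)$. By \eqref{eq:kercoker}, the map $\Hom(\p,tM)\to\Hom(\p,M)$ is bijective. Since $\Hom(\p,tM[i])=0$ for $i>0$, the long exact sequence of $0\to tM\to M\to M/tM\to0$ now gives both $\Hom(\p,M/tM)=0$ and the second isomorphism.
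\end{proof}

\section{The endomorphism algebra of $\q$}\label{sec:end}

From now on $\p$ is silting, and $B$, \eqref{eq:delta} and $\q$ are as in Theorem~\ref{thm:main}. In this section we prove parts (d) and (e), calculating with chain maps.

Replacing \eqref{eq:delta} by an isomorphic triangle changes $\q$ only up to isomorphism. So we may assume that $e$ is a chain map with mapping cone $\p''$. Then $\p''=\p'\oplus A[1]$ as a graded module, $f$ is the inclusion and $g$ is the projection. Let $s$ be the inclusion of the graded summand $A[1]$, and write $d$ for all differentials. Omitting shifts from the notation for maps, we have
\[
gf=0,\qquad gs=1,\qquad gd=0,\qquad ds=fe.
\]
For a graded map $h$ of degree $-1$, put $\partial h=dh+hd$. The chain maps $\p'\to\p''[-1]$ are the maps $\eta\colon\p'\to\p''$ of degree $-1$ with $\partial\eta=0$. Any $h\colon\p'\to\p''$ of degree $-1$ extends by zero on $A[1]$ to a map $\tilde h\colon\p''\to\p''$, and $(\partial\tilde h)f=\partial h$.

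Let $R$ be the algebra of pairs $(b,c)$ of chain endomorphisms of $\p'$ and $\p''$ such that $cf=fb$. We require equality here, and not just a homotopy. There are algebra homomorphisms
\[
A\xleftarrow{\ \pi\ }R\xrightarrow{\ \rho\ }\End(\q).
\]
The element $\pi(b,c)=gcs$ is the endomorphism induced by $c$ on $\p''/\p'=A[1]$, and $\rho(b,c)$ is the class of the chain map $(\Hom(\p,b),\Hom(\p,c))$.

\begin{lemma}\label{lem:onto}
Both $\pi$ and $\rho$ are surjective, and $\ker\pi\subseteq\ker\rho$.
\end{lemma}

\begin{proof}
Let $a\in A$. Since $\Hom(\p''[-1],\p')=0$, the map $ea$ factors through $e$ up to homotopy. So $be-ea=dt$ for a chain endomorphism $b$ of $\p'$ and a map $t\colon A\to(\p')^{-1}$. This says that $c=\left(\begin{smallmatrix}b&t\\0&a\end{smallmatrix}\right)$ is a chain endomorphism of $\p''$. Then $(b,c)\in R$ and $\pi(b,c)=a$.

By \eqref{eq:yoneda}, an endomorphism of $\q$ is induced by chain maps $b,c$ with $cf-fb=\partial h$ for some $h$. The pair $(b,c-\partial\tilde h)$ induces the same endomorphism and lies in $R$.

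Finally, if $\pi(b,c)=0$, then $c$ has image in $\p'$. So $(b,c)=(uf,fu)$ for a chain map $u\colon\p''\to\p'$, and $\Hom(\p,u)$ is a homotopy showing that $\rho(b,c)=0$.
\end{proof}

Hence there is a unique algebra homomorphism $\Phi\colon A\to\End(\q)$ with $\Phi\pi=\rho$, and it is surjective. This proves (d). Up to the sign convention for the cone, $\Phi$ is the map of \cite[Proposition 4.1]{bz}.

\begin{proposition}\label{prop:kernel}
We have $\ker\Phi=\{g\eta e\mid\eta\in\Hom(\p',\p''[-1])\}$. This ideal is zero if and only if $\p$ is tilting.
\end{proposition}

\begin{proof}
Note that $\ker\Phi=\pi(\ker\rho)$. Note also that for every $h\colon\p''\to\p''$ of degree $-1$,
\begin{equation}\label{eq:boundary}
g(\partial h)s=ghds=ghfe.
\end{equation}

Let $(b,c)\in\ker\rho$. By \eqref{eq:yoneda}, there is a chain map $u\colon\p''\to\p'$ such that $b$ is homotopic to $uf$ and $c$ is homotopic to $fu$. After subtracting $(uf,fu)\in\ker\pi$, we may assume that $b=\partial h'$ and $c=\partial h''$. Put $\eta=h''f-fh'$. Then $\partial\eta=cf-fb=0$, and \eqref{eq:boundary} gives $\pi(b,c)=gh''fe=g\eta e$. Conversely, if $\partial\eta=0$, then $(0,\partial\tilde\eta)$ lies in $\ker\rho$, and its image under $\pi$ is $g\eta e$ by \eqref{eq:boundary}. This proves the formula.

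If $\p$ is tilting, then $\Hom(\p',\p''[-1])=0$, so $\ker\Phi=0$. Otherwise there is a non-zero chain map $\theta\colon\p\to\p[-1]$, whose only component is a map $P^0\to P^{-1}$. These modules are summands of free modules, so $v\theta u\neq0$ for some $u\colon A\to P^0$ and $v\colon P^{-1}\to A$. Regard $u$ and $v$ as morphisms $A\to\p$ and $\p[-1]\to A$. Since $\Hom(\p''[-1],\p)=0=\Hom(\p[-1],\p')$, the morphism $u$ factors through $e$, and $v$ factors through $g[-1]$. Thus $v\theta u$ is a non-zero element of $\ker\Phi$.
\end{proof}

\section{The silting theorem}\label{sec:silting}

It remains to prove (c), (f) and (g). For $i=0,1$, consider the functors
\begin{align*}
E^i&=\Hom(\p,-[i])\colon D^b(A)\to\modu B,\\
G^i&=\Phi_*\Hom(\q,-[i])\colon\modu B\to\modu A.
\end{align*}
Thus $G^0$ vanishes exactly on $\F(\q)$, and $G^1$ vanishes exactly on $\T(\q)$.

We now give the second exact sequence. For $\x$ in $\F(\p)$ it reduces to a calculation in the proof of \cite[Theorem 4.4]{bz}. We need it for shifts of modules as well.

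\begin{lemma}\label{lem:second}
There is an exact sequence of $A$-modules, natural in $\x\in D^b(A)$,
\[
0\to G^1E^0\x\to H^0(\x)\to G^0E^1\x\to0.
\]
\end{lemma}

\begin{proof}
Applying $\Hom(-,\x)$ to \eqref{eq:delta} gives a natural exact sequence
\[
0\to\coker\Hom(f,\x)\to\Hom(A,\x)\to\ker\Hom(f,\x[1])\to0.
\]
Let $q$ be the differential of $\q$. By \eqref{eq:yoneda}, the map $\Hom(f,\x[i])$ is identified with $\Hom_B(q,E^i\x)$. So the end terms are as claimed, by \eqref{eq:kercoker} for $\q$.

For $a\in A$, choose $(b,c)\in R$ as in the first paragraph of the proof of Lemma~\ref{lem:onto}. Then $(a,b,c)$ is an endomorphism of \eqref{eq:delta}, and $\Phi(a)=\rho(b,c)$ acts on the two end terms by composition with $b$ and $c$, respectively. Hence the maps are $A$-linear.
\end{proof}

\begin{corollary}\label{cor:unit}
For all $M\in\modu A$ we have $E^0M\in\F(\q)$ and $E^1M\in\T(\q)$. Moreover, $G^1E^0\cong\mathrm{id}$ on $\T(\p)$ and $G^0E^1\cong\mathrm{id}$ on $\F(\p)$.
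\end{corollary}

\begin{proof}
Taking $\x=M[-1]$ and $\x=M[1]$ gives $G^0E^0M=0$ and $G^1E^1M=0$. For the isomorphisms take $\x=M$, and use that $E^1$ vanishes on $\T(\p)$ and $E^0$ vanishes on $\F(\p)$.
\end{proof}

The next proof begins with the usual way of realizing a $B$-module by a cone; compare \cite{iy}.

\begin{proposition}\label{prop:silting}
The functors $E^0\colon\T(\p)\to\F(\q)$ and $E^1\colon\F(\p)\to\T(\q)$ are dense, and $\q$ is silting.
\end{proposition}

\begin{proof}
Let $Y\in\modu B$. By \eqref{eq:yoneda}, a free presentation of $Y$ is the image under $E^0$ of a morphism $\p^m\to\p^n$. If $\x$ is the cone of this morphism, then $Y\cong E^0\x$, because $E^1\p=0$. So Lemma~\ref{lem:first} and Corollary~\ref{cor:torsion} give an exact sequence
\[
0\to E^1N\to Y\to E^0M\to0,
\]
where $N=H^{-1}(\x)/tH^{-1}(\x)\in\F(\p)$ and $M=tH^0(\x)\in\T(\p)$.

If $Y\in\F(\q)$, then its submodule $E^1N$ is in $\F(\q)$. Hence $N\cong G^0E^1N=0$ and $Y\cong E^0M$. If $Y\in\T(\q)$, then its factor module $E^0M$ is in $\T(\q)$. Hence $M\cong G^1E^0M=0$ and $Y\cong E^1N$. This proves density. If $Y$ is in both classes, then $M=N=0$, so $\T(\q)\cap\F(\q)=0$.

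Since $E^1\p'=0$, the triangle \eqref{eq:delta} gives $H^0(\q)=\coker E^0f\cong E^1A$. This module is in $\T(\q)$ by Corollary~\ref{cor:unit}. Thus $\q$ is presilting by Lemma~\ref{lem:first}, and it is silting by Proposition~\ref{prop:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (a)--(e) were proved in Corollary~\ref{cor:torsion}, Proposition~\ref{prop:criterion}, Proposition~\ref{prop:silting}, Lemma~\ref{lem:onto} and Proposition~\ref{prop:kernel}, respectively.

Since $\q$ is silting, Corollary~\ref{cor:unit} holds with $(B,\q)$ in place of $(A,\p)$. It shows that $\Hom(\q,-[1])$ has a left inverse on $\F(\q)$, and that $\Hom(\q,-)$ has a left inverse on $\T(\q)$, up to isomorphism. In particular, $G^1$ is faithful on $\F(\q)$ and $G^0$ is faithful on $\T(\q)$.

Let $(E,G)$ be the pair $(E^0,G^1)$ restricted to $\T(\p)$ and $\F(\q)$, or the pair $(E^1,G^0)$ restricted to $\F(\p)$ and $\T(\q)$. In both cases $E$ is dense, $G$ is faithful and $GE\cong\mathrm{id}$. So $G$ takes values in the domain of $E$. For $M,M'$ in this domain, the composition
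\[
\Hom_A(M,M')\to\Hom_B(EM,EM')\to\Hom_A(GEM,GEM')
\]
is bijective and its second map is injective. Hence its first map is bijective. Therefore $E$ is an equivalence with quasi-inverse $G$, which proves (f) and (g).
\end{proof}

\begin{remark}
Finite dimensionality was used only to know that modules and $\Hom$-spaces are finitely generated, and that $B$-modules are finitely presented. With generating sets in place of bases, the same proof therefore applies to any module-finite algebra over a commutative noetherian ring. This case was obtained by dg methods in \cite{xyz}.
\end{remark}

\end{document}
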